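\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The interface layer to all orders]{The interface layer of a two-component Bose-Einstein condensate to all orders: divergence and Borel summability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the domain wall between two strongly segregated Bose-Einstein condensates as the coupling $\Lambda$ tends to infinity. For equal healing lengths, Aftalion and Sourdis described it up to an error of order $\Lambda^{-3/4}$, with logarithmic losses. We expand it to all orders, without logarithms, uniformly on the line and for any ratio of the healing lengths. We then show that the series for the wave functions and for the interface tension diverge, and that their Borel sums are the true wave functions and the true tension. We determine the factorial growth of the coefficients, and our remainder bounds for the tension and for the core of the wall are optimal. For equal healing lengths, the series for the tension truncated at its smallest term leaves an error asymptotic to a positive constant times $\Lambda^{-1/2}e^{-2\pi\sqrt{2\Lambda}}$.
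\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
A flat interface between two immiscible condensates is described by a solution with positive components of
\begin{equation}\label{eqSys}
\left\{\begin{aligned}
-v_1''+v_1^3-v_1+\Lambda v_2^2v_1&=0,\\
-\nu v_2''+v_2^3-v_2+\Lambda v_1^2v_2&=0,
\end{aligned}\right.
\end{equation}
\begin{equation}\label{eqBC}
(v_1,v_2)\to(0,1)\ \text{ as } z\to-\infty,\qquad (v_1,v_2)\to(1,0)\ \text{ as } z\to+\infty .
\end{equation}
Here $\Lambda>1$ is the coupling and $\sqrt\nu$ is the ratio of the healing lengths. Exchanging the components if necessary, we assume that $\nu\ge1$. The interface tension $\sigma=\sigma(\Lambda)$ is the infimum, under \eqref{eqBC}, of
\[
\int_\R\Big\{\frac12(v_1')^2+\frac\nu2(v_2')^2+W(v)\Big\}dz,\qquad
W(v)=\frac14(1-v_1^2-v_2^2)^2+\frac{\Lambda-1}2v_1^2v_2^2 .
\]
This infimum is attained, see \cite{ABCP,GM}. The following facts are essentially known when $\nu=1$ \cite{AS,ABCP,FSS}. A proof for all $\nu$ is included in Section \ref{secUniq}.

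\begin{pro}\label{proUniq}
For $\Lambda>1$, problem \eqref{eqSys}-\eqref{eqBC} has exactly one positive solution up to translations, and its energy is $\sigma$. The function $\sigma$ is real analytic on $(1,\infty)$.
\end{pro}

We are interested in the strong segregation regime $\Lambda\gg\nu$. We set
\begin{equation}\label{eqScale}
\delta=\delta_1=\sqrt{\frac{\nu}{2\Lambda}},\qquad \delta_2=\frac\delta\nu,\qquad z=\sqrt{2\delta}\,x,\qquad v_i(z)=\sqrt{\delta_i}\,u_i(x),
\end{equation}
and fix the translation by $u_1(0)=u_2(0)$. The system becomes
\begin{equation}\label{eqU}
u_1''=u_2^2u_1-2\delta_1u_1(1-\delta_1u_1^2),\qquad
u_2''=u_1^2u_2-2\delta_2u_2(1-\delta_2u_2^2),
\end{equation}
and the heteroclinic lies on the zero level of the first integral
\[
H=(u_1')^2+(u_2')^2-u_1^2u_2^2-(1-\delta_1u_1^2)^2-(1-\delta_2u_2^2)^2+1 .
\]
Far from the interface, one component is negligible and the other is close to a shift of
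\[
U_i(X)=\delta_i^{-1/2}\tanh\big(\sqrt{\delta_i}\,X\big).
\]
Near the interface, $u$ is close to the blow-up profile, which solves \eqref{eqU} with $\delta=0$.

\begin{pro}[\cite{BLWZ,BTWW}]\label{proV}
The system $V_1''=V_2^2V_1$, $V_2''=V_1^2V_2$ has a unique positive solution $V$ with $V_2(x)=V_1(-x)$ and $V_1'(+\infty)=1$. It satisfies $0<V_1'<1$ and, for some $\kappa\in\R$,
\[
V_1=x+\kappa+\OO(e^{-cx^2}),\qquad V_2=\OO(e^{-cx^2})\qquad\text{as }x\to+\infty .
\]
These relations may be differentiated.
\end{pro}

The Liouville-Green theorem \cite[Ch.~6]{Olver}, applied to $V_2''=V_1^2V_2$, gives a universal constant $A>0$ such that
\begin{equation}\label{eqA}
V_2\sim A\,V_1^{-1/2}e^{-V_1^2/2},\qquad V_2'\sim-A\,V_1^{1/2}e^{-V_1^2/2}\qquad\text{as }x\to+\infty .
\end{equation}

For $\nu=1$, Aftalion and Sourdis \cite[Thm.~1.1]{AS} justified the outer approximation of $v$ with an error $\OO((\ln\Lambda)\Lambda^{-3/4})e^{-c|z|}$ for $|z|\ge(\ln\Lambda)\Lambda^{-1/4}$, and the inner one with an error $\OO(\Lambda^{-3/4}+|z|^3)$ on the remaining interval. From this they obtained $\sigma$ up to $\OO((\ln\Lambda)^3\Lambda^{-3/4})$. Our aim is to establish the whole expansion, to decide whether it converges, and to recover the solution from it.

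\subsection{Main results}
Given shifts $\kappa_1,\kappa_2$, we write
\begin{equation}\label{eqw}
w(x)=u(x)-\begin{cases}\big(U_1(x+\kappa_1),\,0\big),&x\ge0,\\ \big(0,\,U_2(\kappa_2-x)\big),&x<0,\end{cases}
\qquad\quad \omega(x)=\min\Big\{x^2,\frac{|x|}{\sqrt\delta}\Big\}.
\end{equation}
The coefficients in all the expansions below depend on $\nu$ but not on $\delta$.

\begin{thm}\label{thmMain}
There are constants $\delta_0,C,c>0$, independent of $\nu\ge1$, with the following property. There exist shifts $\kappa_i=\kappa_i(\delta)$, numbers $\kappa_i^{(n)}$, and functions $w^{(n)}$ of class $C^1$ on either side of the origin, such that for $0<\delta\le\delta_0$ and every $N\ge0$
\begin{align}
\Big|\kappa_i-\sum_{n<N}\kappa_i^{(n)}\delta^n\Big|&\le C^{N+1}N!\,\delta^N,\qquad i=1,2,\label{eqMainK}\\
\Big|\partial_x^k\Big(w-\sum_{n<N}w^{(n)}\delta^n\Big)\Big|&\le C^{N+1}N!\,\delta^Ne^{-c\omega(x)},\qquad x\in\R,\ \ k=0,1.\label{eqMainW}
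\end{align}
We have $\kappa_i^{(0)}=\kappa$ and $|\partial_x^kw^{(n)}|\le C^{n+1}n!\,e^{-cx^2}$. Moreover,
\begin{equation}\label{eqMainTail}
u_2(x)=y(x+\kappa_1)\big(1+\OO(e^{-c\omega(x)})\big)\qquad\text{for }x\ge C,
\end{equation}
where $y$ is a decaying solution of the linear equation $y''=(U_1^2-2\delta_2)y$. The symmetric statement holds for $u_1$ when $x\le-C$.
\end{thm}

In the original variables, the case $N=1$ gives, for all $z\ge0$,
\[
v_1(z)=\tanh\Big(\frac z{\sqrt2}+\kappa\sqrt\delta\Big)+\sqrt\delta\,\big(V_1(x)-x-\kappa\big)+\OO\big(\delta^{3/2}e^{-cz}\big),
\]
which removes the logarithms from \cite[Thm.~1.1]{AS}. Taking $N$ close to $1/(C\delta)$ makes the error exponentially small in $1/\delta$ on the whole line.

We say that $F(\delta)$ is the \emph{Borel sum} of $\sum F_n\delta^n$ if $\widehat F(\xi)=\sum F_n\xi^n/n!$ converges near $0$, continues analytically along $[0,\infty)$ with at most exponential growth, and
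\[
F(\delta)=\frac1\delta\int_0^\infty e^{-\xi/\delta}\widehat F(\xi)\,d\xi\qquad\text{for all small }\delta>0 .
\]
The next theorem shows that the inner expansion diverges at every point, and that it nevertheless determines the solution.

\begin{thm}\label{thmBorel}
Let $\nu\ge1$. There are functions $u^{(n)}:\R\to\R^2$, with $u^{(0)}=V$, such that the following holds.
\begin{itemize}
\item[(i)] For every compact interval $I$ there are $C_I,\delta_I>0$ such that
\[
\Big|u(x)-\sum_{n<N}u^{(n)}(x)\delta^n\Big|\le C_I\,(N-1)!\Big(\frac\delta{2\pi}\Big)^N,\qquad x\in I,\ \ 0<\delta\le\delta_I,\ \ N\ge1 .
\]
\item[(ii)] For every $x$, $u(x)$ is the Borel sum of $\sum u^{(n)}(x)\delta^n$. The shifts $\kappa_i$ are the Borel sums of their series.
\item[(iii)] There is a solution $\Psi^*$ of the linearized blow-up system, with $\Psi^*(x)\neq(0,0)$ for all $x\in\R$, such that locally uniformly
\[
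u^{(n)}(x)=\frac{(n-1)!}{(2\pi)^n}\Big(\Psi^*(x)\cos\frac{n\pi}2+o(1)\Big)\qquad\text{as }n\to\infty .
\]
\end{itemize}
\end{thm}

For the tension, the corresponding constants are expressed through $A$ alone. Let $\chi_\nu=2$ if $\nu=1$, and $\chi_\nu=1$ if $\nu>1$.

\begin{thm}\label{thmEnergy}
The function $\delta^{-1/2}\big(\sigma-\frac{\sqrt2}3(1+\sqrt\nu)\big)$ is the Borel sum of a series $\sum\sigma_n\delta^n$ with
\begin{equation}\label{eqS01}
\sigma_0=-\sqrt2\int_\R V_1^2V_2^2\,dx,\qquad \sigma_1=-\frac{1+\nu^{-1}}{\sqrt2}\int_\R V_1^2(1-V_1')\,dx<0 .
\end{equation}
For $0<\delta\le\delta_0$ and $N\ge1$, with $\delta_0$ and $C$ independent of $\nu$,
\begin{equation}\label{eqSrem}
\mathcal R_N:=\Big|\sigma-\frac{\sqrt2}3(1+\sqrt\nu)-\sum_{n<N}\sigma_n\delta^{n+\frac12}\Big|\le C\sqrt\delta\,(N-1)!\Big(\frac\delta{2\pi}\Big)^N .
\end{equation}
For each fixed $\nu$ the series diverges and this bound is sharp:
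\begin{align}
\sigma_n&=-\frac{\chi_\nu A^2}{\pi}\,\frac{(n-1)!}{(2\pi)^n}\Big(\cos\frac{n\pi}2+o(1)\Big)&&\text{as }n\to\infty,\label{eqSlarge}\\
\mathcal R_N&\sim\frac{\chi_\nu A^2}{2\pi}\,\delta\,e^{-2\pi/\delta}&&\text{as }\delta\to0,\ \ N=\frac{2\pi}\delta+\OO(1).\label{eqSopt}
\end{align}
\end{thm}

Since $\sigma_1\ne0$, the error in \cite[Cor.~1.1]{AS} is of exact order $\Lambda^{-3/4}$. By Proposition \ref{proUniq}, the numbers $\sigma_n$ determine the tension on the whole segregation range $\Lambda>1$, through Borel summation followed by analytic continuation.

\begin{rem}
The optimal rate $1/(2\pi)$ is obtained for the tension and on compact sets of $x$. We do not determine the best constant $C$ in Theorem \ref{thmMain}, nor the exact size of the coefficients of odd index.
\end{rem}

\subsection{Main steps of the proofs}
We do not construct the terms of the expansion one at a time. Instead we let $\delta$ be complex and construct two exact solutions of \eqref{eqU}, one for $\re\delta\ge0$ and one for $\re\delta\le0$. The first is the heteroclinic when $\delta>0$.

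On the side where $u_1$ dominates, we use $H=0$ to take $t=-(2\delta_1)^{-1}\ln(1-\delta_1u_1^2)$ as the independent variable. This gives a planar system which is uniformly hyperbolic away from the turning points $t\in\pi\ii\Z/\delta_1$. Its decaying solutions provide a boundary condition at a fixed value $t=T$. What remains is a regular problem on a bounded interval of $x$, to which the implicit function theorem applies. No intermediate zone is needed, and so no logarithms appear.

When $\delta=\ii h$, a turning point lies on the positive axis at $t=\pi/h$. One of the two solutions decays along paths passing below it, and the other along paths passing above it. We compute their difference to leading order, and find it to be of size $e^{-2\pi/h}$. Cauchy's formula in $\delta$ then yields the expansions, the Borel summability and the growth of the coefficients.

This last step is the classical Cauchy-Heine argument behind the Ramis-Sibuya theorem \cite{Balser}. Its use for finding large-order behaviour goes back to Bender and Wu \cite{BW}. Composite Gevrey expansions were derived from exponentially small jumps by Fruchard and Sch\"afke \cite{FS}. The outer problem is a confluence of two singular points, a situation studied for nonlinear systems by Klime\v s \cite{Klimes}. We prove what we need of these methods directly.

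\subsection{Physical motivation and known results}
The tension $\sigma$ is the coefficient of the perimeter in the sharp interface limit of the two-component Gross-Pitaevskii energy \cite{GM,GR}. An ansatz of the form \eqref{eqw}, with shifts expanded in powers of $\Lambda^{-1/2}$, was used formally by Van Schaeybroeck \cite{VS}, who evaluated the first terms of $\sigma$ numerically. It follows a similar calculation for type I superconductors \cite{BI}. For the related superheating problem, formal matched expansions of all orders were constructed by Del Castillo \cite{DC}.

On the rigorous side, Goldman and Merlet \cite{GM} found the limit of $\sigma$ and the order of the first correction for all $\nu$. The closest work to ours is \cite{AS}. Its proofs are written for $\nu=1$, and an extension is indicated in Remark 1.1 there. (The parameter $\nu$ cannot be scaled away, since both components must be dilated by the same factor.) The method of \cite{AS} was carried over to radial solutions by Casteras and Sourdis \cite{CS}, and leading order estimates near the interface for general elliptic systems are due to Soave and Zilio \cite{SZ}. We know of no earlier proof of an expansion to all orders for \eqref{eqSys}-\eqref{eqBC}, nor of any result on its convergence or summability.

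\subsection{Outline of the paper}
Section \ref{secOut} solves the outer problem for complex parameters, and Section \ref{secJump} computes the jump between the two outer solutions. Section \ref{secIn} matches them to the inner problem. Theorems \ref{thmMain} and \ref{thmBorel} are proved in Section \ref{secExp}, Proposition \ref{proUniq} in Section \ref{secUniq}, and Theorem \ref{thmEnergy} in Section \ref{secEn}.

\subsection{Notation}
The positive constants $c,C$, and those implied by $\OO$, may change from line to line. They never depend on $\delta_1,\delta_2,\nu$ or on the order of an expansion. The small radius $r>0$ is decreased finitely many times. We use the maximum norm on $\C^2$ and write $[Y,Z]=Y_1Z_2-Y_2Z_1$. A dot denotes $d/dt$, and $\tau=\re t$.

\section{Solution of the outer problem}\label{secOut}
In this section and the next, $\delta_1$ and $\delta_2$ are independent complex numbers of modulus at most $r$.

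\subsection{Reduction to a planar system}
Let
\[
s(t)^2=\frac{1-e^{-2\delta_1t}}{\delta_1},\qquad f=1-\delta_1s^2=e^{-2\delta_1t}=s\dot s,\qquad b=\frac{\dot s}{2s}=\frac{\delta_1}{2(e^{2\delta_1t}-1)},
\]
with the limiting values when $\delta_1=0$. The zeros of $s$ form the set $\mathcal Z=\pi\ii\Z/\delta_1$ of \emph{turning points} ($\mathcal Z=\{0\}$ if $\delta_1=0$). We substitute
\begin{equation}\label{eqpq}
u_1=s,\qquad u_2=s^{-1/2}(p+q),\qquad u_2'=s^{1/2}(q-p).
\end{equation}
The condition $H=0$ reads $(u_1')^2=f^2+Q$, where
\[
Q=4spq-2\delta_2s^{-1}(p+q)^2+\delta_2^2s^{-2}(p+q)^4 .
\]
We choose the root
\begin{equation}\label{eqrho}
u_1'=f/\rho,\qquad \rho=(1+f^{-2}Q)^{-1/2},\qquad\text{so that}\quad \dot x=\rho/s .
\end{equation}
The second equation of \eqref{eqU} becomes
\[
\dot p=bq-\frac\rho{4s}\,\partial_qQ,\qquad \dot q=bp+\frac\rho{4s}\,\partial_pQ .
\]
The first equation follows from the second and $H=0$, since $u_1'\ne0$. The planar vector field is divergence free in $Y=(p,q)$. Separating its linear part, we write the system as
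\begin{equation}\label{eqY}
\dot Y=\diag(-1,1)Y+B(t)Y+\NN(t,Y),\qquad
B=b\begin{pmatrix}0&1\\1&0\end{pmatrix}+\frac{\delta_2}{s^2}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\end{equation}
By the \emph{linear system} we mean \eqref{eqY} without $\NN$. In terms of $y=s^{-1/2}(p+q)$ it reads
\begin{equation}\label{eqy}
(f\partial_s)^2y=(s^2-2\delta_2)y,\qquad f\partial_sy=s\dot y=s^{1/2}(q-p).
\end{equation}
For $\delta_1=\delta_2=0$ we have $t=s^2/2$, and the decaying solution of \eqref{eqy} is given by a modified Bessel function:
\begin{equation}\label{eqy0}
y_0=\sqrt{s/\pi}\,K_{1/4}(t)\sim s^{-1/2}e^{-t},\qquad y_0\,\partial_sy_0\big|_{s=0}=-\frac{\Gamma(\frac14)\Gamma(\frac34)}\pi=-\sqrt2 .
\end{equation}
The corresponding solution $\Phi^0$ of the linear system satisfies $e^t\Phi^0\to(1,0)$ as $t\to+\infty$.

\subsection{Decaying solutions}
Let $\mathcal K$ be the closed sector $|\arg t|\le\pi/4$, and let $T>0$. A closed convex set $D\subset\C$ is \emph{admissible} if
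\[
T\in D\subset T+\mathcal K,\qquad D\text{ contains a half-line},\qquad \dist(D,\mathcal Z)\ge T/2 .
\]
On $D$, the roots $s$ and $s^{1/2}$ are continued from their principal values at $T$. Solutions on $D$ are understood to be continuous, and holomorphic in the interior. A single half-line starting at $T$ is allowed.

\begin{lem}\label{lemCoef}
If $T$ is large and $r$ is small, then on every admissible set we have $\|B\|\le\frac1{100}$ and $1\le|s|\le e^{\tau/4}$. Moreover, for $|Y|\le e^{-3\tau/4}$,
\[
\|\partial_Y^k\NN\|\le e^{\tau/4}|Y|^{3-k}\quad(k=0,1,2),\qquad \|\partial_Y^k(\rho-1)\|\le e^{\tau/4}|Y|^{2-k}\quad(k=0,1).
\]
\end{lem}
\begin{proof}
We have $|e^\zeta-1|^{-1}\le C+C/\dist(\zeta,2\pi\ii\Z)$ and $s^{-2}=2b+\delta_1$. Hence $|b|+|s|^{-2}\le C(r+1/T)$. Next, $|t|\le\sqrt2\,\tau$, $|s|^2\le2|t|e^{2r|t|}$ and $|f|^{-2}\le e^{4r|t|}$. So $|s|$ and $|sf^{-2}|$ are at most $Ce^{\tau/8}$. For $|Y|\le e^{-\tau/2}$ this gives $|f^{-2}Q|\le Ce^{\tau/8}|Y|^2\le\frac12$, and therefore
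\[
|\rho-1|\le Ce^{\tau/8}|Y|^2,\qquad|\NN|\le Ce^{\tau/8}|Y|^3 .
\]
Cauchy's estimates bound the derivatives. All the constants here are absolute, so they are at most $e^{\tau/8}$ when $T$ is large.
\end{proof}

By \eqref{eqA}, the profile $V$ corresponds to a solution $Y^V$ of \eqref{eqY}, with $\delta_1=\delta_2=0$, such that $e^tY^V\to(A,0)$. We now fix $T$ so large that Lemma \ref{lemCoef} holds, $3Ae^{-T/4}\le\frac12$, and
\begin{equation}\label{eqa0}
|Y^V|\le e^{-3t/4}\ \text{ on }[T,\infty),\qquad a_0:=e^TY_1^V(T)\in(0,2A).
\end{equation}

\begin{pro}\label{proOut}
Let $D$ be admissible.
\begin{itemize}
\item[(i)] For $|a|<3A$, system \eqref{eqY} has a unique solution $Y(t,a)$ on $D$ with $p(T)=ae^{-T}$ and $|Y|\le e^{-3\tau/4}$. It is holomorphic in $a$.
\item[(ii)] The solutions of the linear system which are $\OO(e^{-3\tau/4})$ on $D$ are the multiples of one solution $\Phi$, which we normalize by $\Phi_1(T)=\Phi_1^0(T)$. It satisfies $\Phi_1\ne0$, $|\Phi_2|\le\frac17|\Phi_1|$ and
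\begin{equation}\label{eqPhi}
1\le|\Phi_1(t)/\Phi_1(t')|\le e^{1.02\re(t'-t)}\qquad\text{for }t,t'\in D,\ \ t'-t\in\mathcal K .
\end{equation}
\item[(iii)] There is a holomorphic function $\gamma(a)$ with $|\gamma|\le C$ and
\begin{equation}\label{eqgamma}
|Y(t,a)-\gamma(a)\Phi(t)|\le Ce^{-2\tau}\qquad\text{on }D.
\end{equation}
\end{itemize}
\end{pro}
\begin{proof}
(i) If $e^{\ii\vartheta}$ is the direction of a half-line in $D$, then $|\vartheta|\le\pi/4$ and $D+e^{\ii\vartheta}\R_+\subset D$. The problem is equivalent to
\[
p(t)=ae^{-t}+\int_T^te^{t'-t}(BY+\NN)_1\,dt',\qquad q(t)=-\int_t^{t+e^{\ii\vartheta}\infty}e^{t-t'}(BY+\NN)_2\,dt',
\]
with straight paths, along which $|dt'|\le\sqrt2\,d\tau'$. In the norm $\sup_De^{3\tau/4}|\cdot|$, both integral operators have norm at most $4\sqrt2$, and $ae^{-t}$ has norm at most $\frac12$. On the unit ball, $Y\mapsto BY+\NN$ has Lipschitz constant at most $\frac1{50}$. The right-hand side is thus a contraction of the unit ball, with constant $\frac18$.

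(ii) The same argument without $\NN$ shows that the decaying solutions are parametrized by their first component at $T$. Write the integral equations for such a solution $\Phi$ on the half-line $t_0+e^{\ii\vartheta}\R_+$, with $t_0\in D$ in place of $T$. Let $M$ be the supremum of $e^{3\re(t-t_0)/4}|\Phi|$ there. Then $M\le|\Phi_1(t_0)|+M/8$ and $|\Phi_2(t_0)|\le M/8$, so $|\Phi_2(t_0)|\le\frac17|\Phi_1(t_0)|$. In particular $\Phi_1$ has no zeros unless $\Phi\equiv0$. The first equation now gives $|\dot\Phi_1/\Phi_1+1|\le\frac1{100}$, and \eqref{eqPhi} follows.

(iii) We have $|\NN|\le e^{-2\tau}$ and $\frac d{dt}[\Phi,Y]=[\Phi,\NN]$. Integrating from infinity and using \eqref{eqPhi}, we find that $\hat q:=q-p\Phi_2/\Phi_1=\OO(e^{-2\tau})$. Furthermore,
\[
\frac d{dt}\Big(\frac p{\Phi_1}\Big)=\frac{B_{12}\hat q+\NN_1}{\Phi_1}=\frac{\OO(e^{-2\tau})}{\Phi_1}=\OO(e^{-0.98\tau}).
\]
As $D$ is convex, $p/\Phi_1$ has a limit $\gamma(a)$ at infinity in $D$, and the convergence is uniform in all the parameters. Integrating from $t$ to infinity and using \eqref{eqPhi} again, we get $p-\gamma\Phi_1=\OO(e^{-2\tau})$. Together with the bound on $\hat q$, this is \eqref{eqgamma}.
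\end{proof}

We also define
\begin{equation}\label{eqG}
G(a)=e^{-T}q(T,a),\qquad \theta(t,a)=\int_t^\infty\frac{1-\rho}s\,dt',
\end{equation}
where the integral is taken along any half-line in $D$. Lemma \ref{lemCoef} gives $|\theta|\le e^{-\tau}$. By uniqueness, $Y,\Phi,\gamma,G,\theta$ do not change when $D$ is replaced by an admissible subset.

\subsection{Two families of outer solutions}
For $\pm\re\delta_1\ge0$ let
\[
D_\pm=T+\{t\in\mathcal K:|\delta_1t|\le1\}+\{t\in\mathcal K:t=0\text{ or }|\arg(\pm\delta_1t)|\le\pi/3\},
\]
with $D_\pm=T+\mathcal K$ if $\delta_1=0$. The set $\delta_1D_\pm$ is at distance at least $\frac\pi2-1-rT\ge\frac12$ from the nonzero multiples of $\pi\ii$. Moreover, $D_\pm$ contains $T+e^{-\ii\pi/4}\R_+$ when $\arg(\pm\delta_1)\ge-\pi/12$, and it contains $T+e^{\ii\pi/4}\R_+$ when $\arg(\pm\delta_1)\le\pi/12$. So $D_\pm$ is admissible for small $r$. We denote the corresponding objects by $Y_\pm,\Phi_\pm,\gamma_\pm,G_\pm,\theta_\pm$.

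On each of these two fixed half-lines, the Picard iterates are continuous in the parameters by dominated convergence. They are holomorphic in the interior of the parameter set, and they converge uniformly. Hence $G_\pm$, $\gamma_\pm$, $\theta_\pm(T,\cdot)$ and $\Phi_\pm(T)$ are continuous in $(a,\delta_1,\delta_2)$ for $\pm\re\delta_1\ge0$, \emph{including} $\delta_1=0$, and holomorphic for $\pm\re\delta_1>0$. By uniqueness they commute with complex conjugation.

For $\delta_1=\delta_2=0$ the two families coincide, and we write $Y_0,G_0,\gamma_0$. By \eqref{eqa0} we have $Y^V=Y_0(\cdot,a_0)$, while $Y_0(\cdot,0)=0$. Thus
\begin{equation}\label{eqg0}
\gamma_0(a_0)=A,\qquad\gamma_0(0)=0 .
\end{equation}

\section{The jump between the outer solutions}\label{secJump}
Throughout this section $\delta_1=\ii h$ with $h>0$, and $o(1)$ refers to the limit $(h,\delta_2)\to(0,0)$. The set $D_\pm$ then contains the half-line $T+e^{\mp\ii\pi/4}\R_+$.

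\subsection{The linear system}
\begin{lem}\label{lemStokes}
We have $[\Phi_+,\Phi_-]=\sqrt2\,\ii\,e^{-2\pi/h}(1+o(1))$.
\end{lem}
\begin{proof}
Let $y_\pm$ be the corresponding solutions of \eqref{eqy}. This equation is regular in the disc $|s|<h^{-1/2}$. Since $\Phi_\pm(T)\to\Phi^0(T)$, the functions $y_\pm$ and their $s$-derivatives converge to those of $y_0$ at $s=0$. Let $\ell_\pm$ be the value of $\partial_sy_\pm/y_\pm$ at $s=0$. The Wronskian $f(y_+\partial_sy_--y_-\partial_sy_+)$ is constant and equal to $2[\Phi_+,\Phi_-]$. So, by \eqref{eqy0},
\begin{equation}\label{eqWr}
2[\Phi_+,\Phi_-]=\big(-\sqrt2+o(1)\big)\big(\ell_-/\ell_+-1\big).
\end{equation}

To compute the ratio, put
\[
m=\frac{\sqrt{1-2\delta_1\delta_2}}{\delta_1},\quad k=\frac{\sqrt{1+\delta_1^2/4}}{\delta_1},\quad \alpha=\frac14+\frac{m+k}2,\quad \beta=\frac14+\frac{m-k}2 .
\]
Then $\alpha=-\ii/h+\frac14+o(1)$ and $\beta=\frac14+o(1)$. In the variable $f$, equation \eqref{eqy} is hypergeometric:
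\[
\Big((f\partial_f)^2-\frac{m^2}4\Big)y=f\Big(\big(f\partial_f+\tfrac14\big)^2-\frac{k^2}4\Big)y .
\]
Let $\mathsf F_\alpha(\zeta)={}_2F_1(\alpha,\beta;\alpha+\beta+\frac12;\zeta)$. Note that $|f|<1$ exactly when $\im t<0$. The functions
\[
e^{-m\delta_1t}\,\mathsf F_\alpha(f)\quad(\im t<0),\qquad e^{-(k-\frac12)\delta_1t}\,\mathsf F_{\frac12-\alpha}(1/f)\quad(\im t>0)
\]
solve the equation. They decay like $e^{-(1+o(1))t}$, with their derivatives, along $T+e^{-\ii\pi/4}\R_+$ and $T+e^{\ii\pi/4}\R_+$ respectively. By Proposition \ref{proOut}(ii), they are multiples of $y_+$ and $y_-$. Gauss's connection formula \cite[Ch.~5]{Olver} gives, as $\zeta\to1$,
\[
\frac{\mathsf F_\alpha(\zeta)}{\mathsf F_\alpha(1)}=1-2\,\frac{\Gamma(\alpha+\frac12)\Gamma(\beta+\frac12)}{\Gamma(\alpha)\Gamma(\beta)}\sqrt{1-\zeta}+O(1-\zeta).
\]
As $t\to0$ in the fourth quadrant, $\sqrt{1-f}=e^{\ii\pi/4}\sqrt h\,s$. As $t\to0$ in the first quadrant, $\sqrt{1-1/f}\sim e^{-\ii\pi/4}\sqrt h\,s$. Therefore
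\[
\frac{\ell_-}{\ell_+}=-\ii\,\frac{\Gamma(1-\alpha)\Gamma(\alpha)}{\Gamma(\frac12-\alpha)\Gamma(\frac12+\alpha)}=-\ii\cot\pi\alpha=\frac{1+e^{-2\pi\ii\alpha}}{1-e^{-2\pi\ii\alpha}} .
\]
Since $e^{-2\pi\ii\alpha}=-\ii e^{-2\pi/h}(1+o(1))$, the lemma follows from \eqref{eqWr}.
\end{proof}

\subsection{The nonlinear system}
\begin{pro}\label{proJump}
Uniformly for $|a|\le2A$,
\begin{align}
G_+(a)-G_-(a)&=-\sqrt2\,\ii\,e^{-2\pi/h}\big(\gamma_0(a)\gamma_0'(a)+o(1)\big),\label{eqJG}\\
\theta_+(T,a)-\theta_-(T,a)&=\OO(e^{-\pi/h}).\label{eqJth}
\end{align}
\end{pro}
\begin{proof}
Let $t_*=\pi/h$ and $t_1=t_*-T$. The half-strips $[T,t_1]+e^{\mp\ii\pi/4}\R_+$ are admissible. Hence $Y_\pm$, $\Phi_\pm$, $\theta_\pm$ extend to the real segment $[T,t_1]$ and satisfy the estimates of Section \ref{secOut} there.

On this segment, $Z=Y_+-Y_-$ satisfies
\[
Z_1(T)=0,\qquad |Z(t_1)|\le2e^{-3t_1/4},\qquad|\dot Z-\diag(-1,1)Z|\le\tfrac1{50}|Z| .
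\]
Integrate the first component forward from $T$ and the second backward from $t_1$. For $M=\sup e^{3(t_1-t)/4}|Z|$ we obtain $M\le|Z(t_1)|+\frac4{50}M$. Hence
\begin{equation}\label{eqZ}
|Z(t)|\le Ce^{-3t_*/2+3t/4},\qquad T\le t\le t_1 .
\end{equation}
By Lemma \ref{lemCoef}, the left-hand side of \eqref{eqJth} is at most $\int_T^{t_1}e^{-t/2}|Z|\,dt+2e^{-t_1}$ in modulus. This proves \eqref{eqJth}.

Next let $P=\partial_aY_+$. Cauchy's estimates give $|P|\le Ce^{-3t/4}$ and $P=\gamma_+'\Phi_++\OO(e^{-2t})$. The linearization of \eqref{eqY} about $Y_+$ has a traceless matrix. The function $P$ solves it, and $Z$ solves it up to an error $\OO(e^{-t/2}|Z|^2)$. By \eqref{eqZ},
\[
\frac d{dt}[P,Z]=\OO\big(e^{t/4-3t_*}\big),\qquad\text{so}\qquad [P,Z](T)=[P,Z](t_1)+\OO\big(e^{-11t_*/4}\big).
\]
At one end, $[P,Z](T)=G_+(a)-G_-(a)$. At the other end, \eqref{eqgamma} gives
\[
[P,Z](t_1)=-\gamma_+'(a)\gamma_-(a)[\Phi_+,\Phi_-]+\OO\big(e^{-11t_*/4}\big).
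\]
Since $\frac{11}4>2$ and $\gamma_\pm\to\gamma_0$, Lemma \ref{lemStokes} yields \eqref{eqJG}.
\end{proof}

\section{Solution of the inner problem}\label{secIn}
From now on $\delta$ is complex, $|\delta|\le r$, and $(\delta_1,\delta_2)=(\delta,\delta/\nu)$. Smallness is only ever required of the pair $(\delta_1,\delta_2)$, so $r$ does not depend on $\nu$. The \emph{mirror image} $\tilde u(x)=(u_2(-x),u_1(-x))$ of a solution of \eqref{eqU} solves the same system with $\delta_1$ and $\delta_2$ exchanged.

\subsection{The matching equations}
For $\eta\in\C^2$ near $\eta_0=(V_1(0),0)$, let $u(x;\eta,\delta)$ be the solution of \eqref{eqU} close to $V$ with
\[
u_1(0)=u_2(0)=\eta_1,\qquad u_1'(0)+u_2'(0)=\eta_2,\qquad H=0 .
\]
The last condition determines $u_1'(0)-u_2'(0)$ near $2V_1'(0)\ne0$. The solution is holomorphic in $(x,\eta,\delta)$ for $x$ near any given compact real interval and $(\eta,\delta)$ near $(\eta_0,0)$.

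Define $x_0>0$ by $V_1(x_0)=\sqrt{2T}$. Since $V_1'(x_0)\ne0$, the equation $u_1=s(T)$ has a unique root $x_1(\eta,\delta)$ near $x_0$. At that point \eqref{eqpq} defines coordinates, which we write as
\[
(p_1,q_1)=(e^{-T}a_1,\,e^Tg_1).
\]
The same construction for $\tilde u$ defines $x_2,p_2,q_2,a_2,g_2$. All of these are holomorphic in $(\eta,\delta_1,\delta_2)$. Let $G^1_\pm=G_\pm$, and let $G^2_\pm$ be the same function with $\delta_1,\delta_2$ exchanged. The solution $u$ continues as an outer solution on both sides when
\begin{equation}\label{eqMatch}
\FF_i^\pm(\eta,\delta):=g_i-G_\pm^i(a_i)=0,\qquad i=1,2 .
\end{equation}
For $\delta=0$ these equations hold at $\eta_0$, where $a_1=a_2=a_0$.

\subsection{Nondegeneracy}
Variations of $\eta$ at $(\eta_0,0)$ produce solutions of the linearized blow-up system
\begin{equation}\label{eqLin}
\Psi_1''=V_2^2\Psi_1+2V_1V_2\Psi_2,\qquad \Psi_2''=V_1^2\Psi_2+2V_1V_2\Psi_1 .
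\end{equation}
For two solutions, $\Omega(\Psi,\hat\Psi)=\sum_i(\Psi_i\hat\Psi_i'-\Psi_i'\hat\Psi_i)$ is constant. The linearization of $H=0$ is $\Omega(V',\Psi)=0$. We identify the variations of $\eta$ with the two-dimensional space $\mathcal T$ of solutions of \eqref{eqLin} such that $\Omega(V',\Psi)=0$ and $\Psi_1(0)=\Psi_2(0)$. The following lemma is a form of the nondegeneracy of $V$ proved in \cite{BLWZ}, and it also rests on monotonicity.

\begin{lem}\label{lemND}
We have $\gamma_0'(a_0)\ne0$. There are $\mu>0$ and a real $\Xi\in\mathcal T$ such that $\tilde\Xi,\Xi$ form a basis of $\mathcal T$ and
\[
\partial_\eta\FF^\pm(\eta_0,0)\big(\lambda_1\tilde\Xi+\lambda_2\Xi\big)=\mu\,(\lambda_1,\lambda_2).
\]
Neither $\tilde\Xi$ nor $\tilde\Xi+\Xi$ takes the value $(0,0)$.
\end{lem}
\begin{proof}
The function $P=\partial_aY_0(\cdot,a_0)$ is a nontrivial solution of a linear system whose matrix has norm at most $1.02$. So it is not $\OO(e^{-2t})$. Since $P=\gamma_0'(a_0)\Phi^0+\OO(e^{-2t})$, we get $\gamma_0'(a_0)\neq0$.

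For a solution of \eqref{eqLin} with $\Omega(V',\Psi)=0$, set
\[
d=\frac{\Psi_1}{V_1'}-\frac{\Psi_2}{V_2'},\qquad j=V_1'\Psi_1'-V_1''\Psi_1=V_2''\Psi_2-V_2'\Psi_2' .
\]
These quantities are unchanged when a multiple of $V'$ is added to $\Psi$. Direct computation gives $\Omega(\Psi,\hat\Psi)=d\hat\jmath-j\hat d$ and
\[
d'=\big((V_1')^{-2}+(V_2')^{-2}\big)j,\qquad j'=-2V_1V_2V_1'V_2'\,d .
\]
Both coefficients are positive. Hence $dj$ is strictly increasing, unless $d\equiv j\equiv0$.

Consider the solutions of the blow-up system given by $Y_0(\cdot,a)$, with $t=T$ placed at $x=x_0$. Let $\Xi$ be their derivative with respect to $a$ at $a_0$, corrected by a multiple of $V'$ so that $\Xi\in\mathcal T$. Derivatives at fixed $x$ and at fixed $t$ differ by a multiple of $(V',V'')$. So the functions $d,j$ of $\Xi$ can be computed from
\[
\Psi_1=0,\qquad\Psi_2=s^{-1/2}(P_1+P_2),\qquad\Psi_2'=s^{1/2}(P_2-P_1).
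\]
By \eqref{eqA}, $d\sim\gamma_0'(a_0)/(Ax)$ and $j\to0$ as $x\to+\infty$. Therefore $dj<0$ on $\R$, and $d$ has constant sign. The functions associated with $\tilde\Xi$ are $d(-x)$ and $-j(-x)$. This proves the last assertion, and it shows that
\[
\mu:=\tfrac12\Omega(\Xi,\tilde\Xi)=-d(0)j(0)>0 .
\]
In particular $\tilde\Xi$ and $\Xi$ are independent.

Finally, on the section $\{u_1=s(T),\,H=0\}$ the form $\Omega$ equals $du_2\wedge du_2'=2\,da_1\wedge dg_1$. Projecting onto the section along $V'$ does not change $\Omega$, and it sends $\Xi$ to the vector $(1,G_0'(a_0))$. Hence $2\,\partial_\eta\FF_1^\pm(\Psi)=\Omega(\Xi,\Psi)$ for $\Psi\in\mathcal T$. By symmetry, $2\,\partial_\eta\FF_2^\pm(\Psi)=\Omega(\Xi,\tilde\Psi)$. The formula for $\partial_\eta\FF^\pm$ follows.
\end{proof}

\subsection{The matched solutions}
We call $F_\pm$ a \emph{pair of radius $r$} if $F_\pm$ is continuous on the half-disc $\{|\delta|\le r,\ \pm\re\delta\ge0\}$, holomorphic in its interior, and $F_\pm(\bar\delta)=\overline{F_\pm(\delta)}$. By Lemma \ref{lemND} and the implicit function theorem, \eqref{eqMatch} has a unique solution $\eta_\pm(\delta)$ near $\eta_0$, and $\eta_\pm$ is such a pair. We write $u_\pm(x)=u(x;\eta_\pm(\delta),\delta)$.

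\begin{pro}\label{proMatch}
For small $\delta>0$, $u_+$ is the rescaled positive solution of \eqref{eqSys}-\eqref{eqBC}. For $\delta=\ii h$ with $0<h\le r$,
\begin{equation}\label{eqJeta}
|\eta_+-\eta_-|\le Ce^{-2\pi/h}.
\end{equation}
For fixed $\nu$, as $h\to0$, we have locally uniformly in $x$
\begin{equation}\label{eqJu}
u_+-u_-=-\pi\ii\,e^{-2\pi/h}\big(\Psi^*+o(1)\big),\qquad \Psi^*=\frac{\sqrt2A\gamma_0'(a_0)}{\pi\mu}\big(\tilde\Xi+(\chi_\nu-1)\Xi\big).
\end{equation}
\end{pro}
\begin{proof}
Let $\delta>0$. Then $[T,\infty)\subset D_+$ and everything is real. For $x\ge x_1$, the solution $u_+$ is given by \eqref{eqpq}-\eqref{eqrho} with $Y=Y_+(t,a_1)$. As $t\to\infty$ we have $x\to\infty$ and $u_+\to(\delta_1^{-1/2},0)$. For small $\delta$, $\gamma_+(a_1)\ge A/2$ by \eqref{eqg0}. Parts (ii) and (iii) of Proposition \ref{proOut} then give $p>|q|$ for $t\ge T'$, with $T'$ independent of $\delta$. So both components are positive there. The same holds for the mirror image. On the remaining bounded interval $u_+$ is close to $V$, hence positive. Proposition \ref{proUniq} identifies $u_+$.

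Now let $\delta=\ii h$. By \eqref{eqMatch},
\[
\FF_i^+(\eta_+)-\FF_i^+(\eta_-)=(G_+^i-G_-^i)\big(a_i(\eta_-)\big).
\]
The left-hand side is the $i$-th component of $(\partial_\eta\FF^+(\eta_0,0)+o(1))(\eta_+-\eta_-)$. By \eqref{eqJG} and \eqref{eqg0}, the right-hand side equals $-\sqrt2\,\ii\,e^{-2\pi/|\delta_i|}(A\gamma_0'(a_0)+o(1))$. Note that $e^{-2\pi/|\delta_2|}=e^{-2\pi\nu/h}$. Lemma \ref{lemND} now gives \eqref{eqJeta} and \eqref{eqJu}.
\end{proof}

\section{Expansion of the heteroclinic orbit: proof of Theorems \ref{thmMain} and \ref{thmBorel}}\label{secExp}

\subsection{From the jump to the expansion}
\begin{lem}\label{lemCH}
Let $F_\pm$ be a pair of radius $r$ with $|F_\pm|\le M$. Suppose that $\Delta(h)=(F_+-F_-)(\ii h)$ satisfies $|\Delta(h)|\le Me^{-R/h}$ for $0<h\le r$, where $R>0$. Then $F_+$ is the Borel sum of a series $\sum F_n\delta^n$ with $F_0=F_+(0)$. For $N\ge1$ and $0<\delta\le r/2$,
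\begin{equation}\label{eqCH}
|F_N|+\delta^{-N}\Big|F_+(\delta)-\sum_{n<N}F_n\delta^n\Big|\le3M\big(r^{-N}+(N-1)!\,R^{-N}\big).
\end{equation}
Suppose moreover that $\Delta(h)=-\pi\ii\,e^{-2\pi/h}(E+o(1))$ as $h\to0$, with $E$ real. Then
\[
F_n=\frac{(n-1)!}{(2\pi)^n}\Big(E\cos\frac{n\pi}2+o(1)\Big),\qquad
\Big|F_+(\delta)-\sum_{n<N}F_n\delta^n\Big|=\Big(\frac{|E|}2+o(1)\Big)\sqrt\delta\,e^{-2\pi/\delta},
\]
the first as $n\to\infty$, the second as $\delta\to0$ with $N=2\pi/\delta+\OO(1)$.
\end{lem}
\begin{proof}
Adding Cauchy's formulas for the two half-discs, we find for $0<\delta<r$
\[
F_+(\delta)=\int\frac{d\mathfrak m(\zeta)}{1-\delta/\zeta}.
\]
Here $d\mathfrak m=F_\pm(\zeta)\,d\zeta/(2\pi\ii\zeta)$ on the circle $|\zeta|=r$, and $d\mathfrak m=-\Delta(h)\,dh/(2\pi\ii h)$ on the diameter $\zeta=\ii h$, $|h|<r$. Let $F_n=\int\zeta^{-n}d\mathfrak m$. Then
\[
F_+(\delta)-\sum_{n<N}F_n\delta^n=\delta^N\int\frac{\zeta^{-N}d\mathfrak m}{1-\delta/\zeta}.
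\]
For $\delta\le r/2$, $|1-\delta/\zeta|$ is at least $\frac12$ on the circle and at least $1$ on the diameter. Since $\int_0^\infty h^{-N-1}e^{-R/h}dh=(N-1)!\,R^{-N}$, we obtain \eqref{eqCH}. The Borel transform is $\widehat F(\xi)=\int e^{\xi/\zeta}d\mathfrak m$. It is holomorphic for $|\im\xi|<R$, and bounded by a multiple of $e^{\xi/r}$ for $\xi\ge0$. Fubini's theorem shows that $F_+$ is the Borel sum.

In the last two assertions the contribution of the circle is negligible. Using the conjugation symmetry and the variable $\varsigma=2\pi/h$, we write the contribution of the diameter to the remainder as
\[
\Big(\frac\delta{2\pi}\Big)^N\re\Big(\ii^{-N}\int_{2\pi/r}^\infty\frac{E+\epsilon(\varsigma)}{1+\ii\delta\varsigma/2\pi}\,\varsigma^{N-1}e^{-\varsigma}d\varsigma\Big),
\]
where $\epsilon$ is bounded and tends to $0$ at infinity. Its contribution to $F_N\delta^N$ is the same expression without the denominator. The probability density $\varsigma^{N-1}e^{-\varsigma}/(N-1)!$ concentrates at $\varsigma/N=1$. This gives the formula for $F_n$. For $N=2\pi/\delta+\OO(1)$, the denominator may be replaced by $1+\ii$. It remains to note that $|\re(\ii^{-N}/(1+\ii))|=\frac12$ and, by Stirling's formula, $(N-1)!(\delta/2\pi)^N\sim\sqrt\delta\,e^{-2\pi/\delta}$.
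\end{proof}

\subsection{The shifts and the tails}
Introduce $X$ by $s=U_1(X)$, that is,
\[
t=t(X)=\delta_1^{-1}\ln\cosh\big(\sqrt{\delta_1}\,X\big),\qquad dt/dX=s .
\]
Let $X_T$ be the root of $t(X)=T$ near $\sqrt{2T}$. By \eqref{eqrho} and \eqref{eqG}, along the outer part of $u_\pm$ we have
\begin{equation}\label{eqShift}
x+\kappa_1^\pm=X+\theta_\pm(t(X),a_1),\qquad\text{where}\quad\kappa_1^\pm:=X_T+\theta_\pm(T,a_1)-x_1 ,
\end{equation}
and $a_1,x_1$ are evaluated at $\eta_\pm$. The mirror image defines $\kappa_2^\pm$. These are pairs of radius $r$, equal to $\kappa$ at $\delta=0$. By \eqref{eqJth} and \eqref{eqJeta},
\begin{equation}\label{eqJk}
|\kappa_i^+-\kappa_i^-|\le Ce^{-\pi/h}\qquad\text{for }\delta=\ii h .
\end{equation}
We take $\kappa_i=\kappa_i^+$, and we define $w_\pm$ by \eqref{eqw} from $u_\pm$ and $\kappa_i^\pm$.

\begin{lem}\label{lemTail}
There is $r_0>0$ such that the following holds for all $x\in\R$, with $r(x)=r_0/(1+x^2)$ and $k=0,1$.
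\begin{itemize}
\item[(a)] If $0<\delta\le r_0$, then $|\partial_x^kw_+(x)|\le Ce^{-c\omega(x)}$, and \eqref{eqMainTail} holds.
\item[(b)] The values $\partial_x^kw_\pm(x)$ form a pair of radius $r(x)$, bounded by $Ce^{-cx^2}$.
\item[(c)] If $\delta=\ii h$ with $0<h\le r(x)$, then $|\partial_x^k(w_+-w_-)(x)|\le Ce^{-x^2}e^{-1/h}$.
\end{itemize}
\end{lem}
\begin{proof}
We treat $x\ge0$ using only that $|\delta_1|,|\delta_2|\le|\delta|$, so the proof also applies to the mirror image. Fix a large constant $L$. On $[0,L]$, the assertions in (a) and (b) follow from continuous dependence when $r_0$ is small. Let $x\ge L$. We solve \eqref{eqShift} for $X$.

In case (a), the right-hand side of \eqref{eqShift} has derivative $\rho>0$, so there is a unique real root $X$. It satisfies $|X-x|\le C$, and so $t(X)\ge c\,\omega(x)$.

In case (b), we have $t(X)=\frac12X^2(1+\OO(r_0))$ on the disc $|X-x-\kappa_1^\pm|\le1$. Hence this disc is mapped into $D_\pm\cap\{\tau\ge x^2/3\}$. Since $|\theta_\pm|\le e^{-\tau}$, Rouch\'e's theorem gives a unique root in the disc. Through \eqref{eqpq} it defines a solution of \eqref{eqU} on $[L,x]$. This solution continues $u_\pm$. Indeed, for small $r_0$, the segment from $X_T$ to the root for $x=L$ is mapped by \eqref{eqShift} into a small complex neighbourhood of $[x_0,L]$, where $u_\pm$ is holomorphic. So $u_\pm$ exists on $[0,x]$, and inherits the dependence on $\delta$ from its initial data.

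In both cases,
\[
|X-x-\kappa_1^\pm|+|\rho-1|\le2e^{-\tau},\quad u_1=U_1(X),\quad u_1'=U_1'(X)/\rho,\quad|u_2|+|u_2'|\le Ce^{-\tau/2},
\]
and $U_1',U_1''$ are bounded at the points concerned. The bounds in (a) and (b) follow.

For \eqref{eqMainTail}, let $y=\gamma_+(a_1)s^{-1/2}(\Phi_1+\Phi_2)$ with $\Phi=\Phi_+$, viewed as a function of $X$. By \eqref{eqy} it solves $y''=(U_1^2-2\delta_2)y$. Proposition \ref{proOut} gives $u_2=y(X)(1+\OO(e^{-t/2}))$ and $|y'/y|\le2s\le2X$. We may therefore replace $X$ by $x+\kappa_1$, with relative error $\OO(e^{-c\omega(x)})$.

For (c), let $\varphi=u_+-u_-$. By (b), $|\varphi''|\le C(1+x^2)|\varphi|$ on $[0,x]$. Gronwall's inequality and \eqref{eqJeta} give $|\varphi(x)|+|\varphi'(x)|\le Ce^{Cx^2-2\pi/h}$. With \eqref{eqJk}, the quantity in (c) is at most $Ce^{Cx^2-\pi/h}$. Since $hx^2\le r_0$, this proves (c) for small $r_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}
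Estimate \eqref{eqMainK} follows from \eqref{eqJk} and Lemma \ref{lemCH}. Lemma \ref{lemTail}(a) gives \eqref{eqMainTail} and the case $N=0$ of \eqref{eqMainW}.

Let $N\ge1$. For each $x$, apply Lemma \ref{lemCH} to $\partial_x^kw_\pm(x)$, with radius $r(x)$, $M=Ce^{-cx^2}$ and $R=1$. The resulting expansions are locally uniform in $x$, so the coefficients for $k=1$ are the derivatives of those for $k=0$. We use the inequality
\begin{equation}\label{eqElem}
r(x)^{-n}e^{-cx^2/2}\le C^{n+1}n! .
\end{equation}
Together with \eqref{eqCH}, it gives the bound on $\partial_x^kw^{(n)}$ for all $x$, and \eqref{eqMainW} whenever $\delta\le r(x)/2$.

Suppose now that $r(x)/2<\delta\le\delta_0:=r_0/4$. Then $\delta x^2\ge r_0/4$, so $\omega(x)\ge c/\delta$. After decreasing $c$, Lemma \ref{lemTail}(a) gives
\[
|\partial_x^kw|\le Ce^{-c/\delta}e^{-c\omega(x)}\le C^{N+1}N!\,\delta^Ne^{-c\omega(x)}.
\]
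For $n<N$, \eqref{eqElem} gives
\[
\delta^n|\partial_x^kw^{(n)}|\le\delta^N\Big(\frac2{r(x)}\Big)^{N-n}C^{n+1}n!\,e^{-cx^2}\le C^{N+1}N!\,\delta^Ne^{-cx^2/2}.
\]
Adding these $N+1$ estimates and increasing $C$, we obtain \eqref{eqMainW}. \qed

\subsection{Proof of Theorem \ref{thmBorel}}
For $x$ in a compact interval $I$, the values $u_\pm(x)$ form uniformly bounded pairs of a common radius $r_I$. By \eqref{eqJeta}, their jumps are at most $C_Ie^{-2\pi/h}$. We apply Lemma \ref{lemCH} with $R=2\pi$. The coefficients $u^{(n)}(x)$ do not depend on $I$, because an asymptotic expansion is unique. Since $r_I^{-N}\le C_I(N-1)!\,(2\pi)^{-N}$, we obtain (i). Assertion (ii) is part of the same lemma, using \eqref{eqJk} for the shifts. Assertion (iii) follows from \eqref{eqJu}, and $\Psi^*$ does not vanish by Lemma \ref{lemND}. \qed

\section{Uniqueness of solutions: proof of Proposition \ref{proUniq}}\label{secUniq}
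This section is independent of the previous ones. Replacing the components of a minimizer by their absolute values gives a nonnegative minimizer, which is positive by the strong maximum principle. Any positive solution satisfies $v_i\le1$, as one sees at a point of maximum.

For uniqueness we use the sliding method \cite{BN}. Subscripts on $W$ denote partial derivatives. We have $W_{12}=2\Lambda v_1v_2\ge0$ on $[0,1]^2$. For small $\epsilon$, we also have $W_{11},W_{22}>W_{12}$ on the squares $S_-=[0,\epsilon]\times[1-\epsilon,1]$ and $S_+=[1-\epsilon,1]\times[0,\epsilon]$. Let $v,\bar v$ be positive solutions. Choose $M$ such that $\bar v\in S_-$ for $z\le-M$ and $v\in S_+$ for $z\ge M$. Set
\[
v^\lambda=v(\cdot+\lambda),\qquad\varphi^\lambda=(v_1^\lambda-\bar v_1,\ \bar v_2-v_2^\lambda).
\]

We claim that a negative minimum of $\min_i\varphi_i^\lambda$ over $\R$ can only be attained in $(-M,M-\lambda)$. Suppose that it is attained at some $z\le-M$. Let $m_i$ be the negative part of $\varphi_i^\lambda(z)$. Then $\hat v=\bar v(z)+(-m_1,m_2)$ lies in $S_-$. If $m_1\ge m_2$, then at $z$
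\[
(\varphi_1^\lambda)''=W_1(v^\lambda)-W_1(\bar v)\le W_1(\hat v)-W_1(\bar v)<0 .
\]
If $m_2\ge m_1$, then $\nu(\varphi_2^\lambda)''\le W_2(\bar v)-W_2(\hat v)<0$. Both are impossible at a minimum. When $z\ge M-\lambda$, the same argument applies with $\hat v=v^\lambda(z)+(m_1,-m_2)\in S_+$. The claim follows.

Since $\varphi^\lambda\to0$ at infinity, both of its components are nonnegative for $\lambda\ge2M$. Let $\lambda_*$ be the least number such that this holds for all $\lambda\ge\lambda_*$; it is finite by \eqref{eqBC}. The function $\varphi^{\lambda_*}$ solves a cooperative linear system with positive coupling. So either it vanishes identically or both of its components are positive. In the second case, positivity on a compact interval persists for $\lambda$ near $\lambda_*$, and the claim contradicts the definition of $\lambda_*$. Hence $\bar v=v^{\lambda_*}$. Taking $\bar v=v$ gives $v_1'\ge0\ge v_2'$, and the inequalities are strict by the strong maximum principle.

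For analyticity, let $v$ be the solution for some $\Lambda_0>1$. The operator $\mathbf M=-\diag(1,\nu)\partial_z^2+D^2W(v)$ is self-adjoint and Fredholm, since the wells are nondegenerate. As in \cite{ABCP}, for compactly supported $\varphi_i=v_i'\psi_i$ we have
\[
\langle\mathbf M\varphi,\varphi\rangle=\int_\R\big\{(v_1'\psi_1')^2+\nu(v_2'\psi_2')^2-W_{12}v_1'v_2'(\psi_1-\psi_2)^2\big\}dz .
\]
By density and Fatou's lemma, $\ker\mathbf M=\R v'$. For $\Lambda$ near $\Lambda_0$, the analytic implicit function theorem then solves
\[
-\diag(1,\nu)\bar v''+\nabla W(\bar v)=\lambda\bar v',\qquad\bar v-v\in H^2\cap(v')^\perp,\quad\lambda\in\R .
\]
Testing with $\bar v'$ gives $\lambda=0$. Each $\bar v_i$ is uniformly close to $v_i$, so it is positive except possibly on a far half-line where it tends to $0$. There it solves an equation $\bar v_i''=P\bar v_i$ with $P>0$, so it is positive too. Hence the energy of $\bar v$, which is analytic in $\Lambda$, equals $\sigma$. \qed

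\section{Asymptotic behaviour of the energy: proof of Theorem \ref{thmEnergy}}\label{secEn}
By equipartition and \eqref{eqScale},
\begin{equation}\label{eqS}
\sigma=\frac{\sqrt2}3(1+\sqrt\nu)+\sqrt{\frac\delta2}\,S,\qquad S=\int_\R u'\cdot u'\,dx-\frac23\sum_i\delta_i^{-1/2},
\end{equation}
where the dot product is the bilinear one.

\textbf{Step 1: $S$ is a critical value.} For a family of solutions with $H=0$ and fixed $\delta$, the variation of $\int u'\cdot du$ equals the difference of the values of $u'\cdot du$ at the endpoints. This is Maupertuis' principle, and it follows by integrating by parts and using $dH=0$. On the section $u_1=s(T)$,
\[
u'\cdot du=(q-p)\,d(p+q)=d\Big(\frac{q^2-p^2}2-pq\Big)+2q\,dp .
\]
Let $s_1=s(T)$, and let $s_2$ be the same quantity with $\delta_2$ in place of $\delta_1$. Define
\[
\mathcal S_\pm(\eta,\delta)=\int_{-x_2}^{x_1}u'\cdot u'\,dx-\sum_i\Big(s_i-\frac{\delta_is_i^3}3+\frac{q_i^2-p_i^2}2-p_iq_i+2\int_0^{a_i}G_\pm^i(a)\,da\Big).
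\]
Maupertuis' principle for the inner solutions gives
\begin{equation}\label{eqCrit}
d_\eta\mathcal S_\pm=2\sum_i\FF_i^\pm\,d_\eta a_i ,
\end{equation}
so $\eta_\pm$ is a critical point of $\mathcal S_\pm$. The critical values $S_\pm(\delta)=\mathcal S_\pm(\eta_\pm,\delta)$ form a pair of radius $r$.

Let $\delta>0$, and apply the principle to the outer solutions $Y_+(\cdot,a)$ on $[T,\infty)$, for $0\le a\le a_1$. The boundary term at infinity vanishes. For $a=0$ the action is $\int_{s_1}^{\delta_1^{-1/2}}(1-\delta_1s^2)\,ds$. Therefore
\[
\int_{x_1}^\infty u'\cdot u'\,dx=\frac23\delta_1^{-1/2}-\Big(s_1-\frac{\delta_1s_1^3}3+\frac{q_1^2-p_1^2}2-p_1q_1+2\int_0^{a_1}G_+^1(a)\,da\Big).
\]
Adding the same formula for the mirror image, we see that $S=S_+$.

\textbf{Step 2: the jump.} Let $\delta=\ii h$. By \eqref{eqCrit} and \eqref{eqJeta}, $\mathcal S_+(\eta_+)-\mathcal S_+(\eta_-)=\OO(e^{-4\pi/h})$. Hence
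\[
S_+-S_-=-2\sum_i\int_0^{a_i(\eta_-)}(G_+^i-G_-^i)\,da+\OO(e^{-4\pi/h}).
\]
By \eqref{eqJG}, this is $\OO(e^{-2\pi/h})$ uniformly in $\nu$. By \eqref{eqg0} we have $\int_0^{a_0}\gamma_0\gamma_0'\,da=A^2/2$. So, for fixed $\nu$,
\[
\frac{S_+-S_-}{\sqrt2}=\ii\,e^{-2\pi/h}\big(\chi_\nu A^2+o(1)\big).
\]
We apply Lemma \ref{lemCH} to $S_\pm/\sqrt2$, with $R=2\pi$ and $E=-\chi_\nu A^2/\pi$. This gives the Borel summability and \eqref{eqSrem}, \eqref{eqSlarge}, \eqref{eqSopt}.

\textbf{Step 3: the first two coefficients.} For $\delta>0$ let
\[
\mathcal I=\int_\R u_1^2u_2^2\,dx,\qquad J_i=\int_\R u_i^2\big(1-\delta_iu_i^2-|u_i'|\big)dx .
\]
We multiply the equations \eqref{eqU} by $u_i$ and integrate. Since $\int u_i^2|u_i'|\,dx=\frac13\delta_i^{-3/2}$, we obtain
\[
S=-2\mathcal I+2\delta_1J_1+2\delta_2J_2 .
\]
As $v$ is a minimizer and $\sigma$ is differentiable, $d\sigma/d\Lambda=\frac12\int v_1^2v_2^2\,dz$. By \eqref{eqScale} and \eqref{eqS}, this means that $\frac12S+\delta\,dS/d\delta=-\mathcal I$. Consequently
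\[
dS/d\delta=-J_1-J_2/\nu .
\]
Since $U_i'=1-\delta_iU_i^2$, Lemma \ref{lemTail}(a) bounds the integrands of $\mathcal I$ and $J_i$ by $Ce^{-c|x|}$. By dominated convergence, $\mathcal I\to\int V_1^2V_2^2\,dx$ and $J_i\to\int V_1^2(1-V_1')\,dx$ as $\delta\to0$. This proves \eqref{eqS01}. \qed

\end{document}
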